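\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\setlist[enumerate,1]{label=(\roman*)}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{ass}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\term}[1]{\textbf{\textit{#1}}}

\title{Algorithmic Collusion with Memory:\\ Many Prices, Any Start}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper proves that Q-learning algorithms that remember the last pair of prices collude in the long run in Bertrand duopolies with many prices, whatever their initial Q-values. The algorithms are standard $\eps$-greedy learners with one change: in a vanishing share of periods, a firm pauses the updating of all, or all but one, of its Q-values. Payoffs are generic, the discount factor is near one, and the learning rate is small. As exploration vanishes, the firms spend almost all periods in an approximate equilibrium whose punishments are temporary. With homogeneous goods and a fine price grid, industry profit exceeds one quarter of monopoly profit. With differentiated goods, it exceeds the Nash profit by a margin that does not depend on the grid. Without memory, the same algorithms compete.
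\end{abstract}

\section{Introduction}

Concern about pricing algorithms rests largely on one experiment. Calvano et al.\ (2020) let two Q-learning algorithms choose from a grid of prices, each remembering the prices of the previous period. The algorithms came to charge high prices and to answer a price cut with a short price war. The meaning of this finding is disputed. On one reading, the algorithms discover a collusive equilibrium of the repeated game. On another, they stop exploring before they have learned to compete, and the apparent punishments deter nothing (Abada and Lambin 2023; de Moraes and De-Losso 2026). For algorithms without memory, Xu and Zhao (2026) prove that high prices are indeed temporary: under rare but persistent exploration, only the Nash price survives. For algorithms with memory and many prices, it has not been known whether continued learning removes high prices or entrenches them.

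This paper answers that question for a slightly perturbed version of the algorithm. There are two main results, and both hold from every initial state. First, the firms are almost always in an approximate \emph{equilibrium}. Each earns nearly the highest long-run profit available against its rival's current strategy, and that profit is available after every history, so no punishment is permanent. Second, the equilibrium is \emph{collusive}. With homogeneous goods, industry profit exceeds a quarter of monopoly profit however fine the price grid is, although the Nash profit tends to zero as the grid is refined.

The perturbation is a rare pause in learning. Once in a long while a firm freezes its table, or freezes all of it except one entry under test. It continues to set prices as usual, and it receives no extra information. The share of periods affected can be any positive power of the exploration rate, however high. Pauses do not produce collusion by themselves: memoryless algorithms with the same pauses select the Nash price.

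The proof compares the difficulty of leaving one collusive equilibrium with the difficulty of reaching it. A learner can be misled only by its rival's experiments. With learning rate $\alpha$, breaking monopoly pricing backed by a two-period price war takes more than $0.31/\alpha$ experiments in close succession. A firm that earns little is easier to mislead. It has little to lose from a high price, and it earns a large profit whenever the rival happens to try a higher one.

The hard part is that learning need not settle at all. Strategies may cycle, and rarely used Q-values may remain far too high or too low. I show that, for patient firms, all such behavior that matters for long-run profit opens a cheap route to the collusive equilibrium. A small change in attainable profit per period is a large change in discounted value. A large gap between Q-values in turn lets a few experiments rewrite a firm's strategy.

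The results have limits. They are asymptotic in the discount factor, the learning rate and the exploration rate, and they concern horizons far longer than those of simulations. I do not claim that one quarter is the best constant. I also do not know whether the pauses can be dropped from the main theorems. Without pauses I prove only that the competitive Q-table has vanishing long-run frequency.

\paragraph{Related literature.}
Long-run selection for memoryless Q-learning is studied by Dolgopolov (2024) in the Prisoner's Dilemma and by Xu and Zhao (2026) in Bertrand-style games. The closest result with memory is due to Liu, Xu and Zhao (2026). For the Prisoner's Dilemma, they give conditions under which mutual cooperation has positive limiting frequency. Their theorem needs no pauses and covers explicit parameter values, so it is not contained in mine. The present results allow arbitrarily many prices, describe almost all periods, and bound profits. Meylahn and Sch\"afer (2026) propose, as a heuristic supported by simulations, that equilibria of the Prisoner's Dilemma be ranked by their smallest gap between Q-values. That gap also enters Proposition~\ref{prp:persist} below.

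A second group of papers shows that collusion can be learned from suitable initial conditions, or when the firms share a table (Askenazi-Golan et al.\ 2024; Chica, Guo and Lerman 2025; Bertrand et al.\ 2025). Global selection of efficient or collusive equilibria is known for rules that test hypotheses about the rival's strategy and experiment less when payoffs are high (Jindani 2022; Wang and Wu 2026). Here the firms hold no beliefs, and neither exploration nor pauses depend on payoffs.

As to method, the comparison of entry and exit costs is the radius--coradius argument of Ellison (2000). Holding a rival's strategy fixed while a Q-learner converges is the idea behind the exploration phases of Arslan and Y\"uksel (2017). Their convergence theorem assumes a weakly acyclic game and does not select among equilibria. The separation of noise from contraction follows Tsitsiklis (1994). The price wars are stick-and-carrot strategies in the spirit of Abreu (1986), with prices used as a clock as in Barlo, Carmona and Sabourian (2009).

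\section{Model}

Two symmetric firms choose prices from $A=\{1,\dots,K\}$. A \term{cell} $(a,b)$ is a pair of prices, written with the price of the firm under discussion first. That firm earns $u(a,b)\in[0,1]$ and its rival earns $u(b,a)$. Put
\[
v=\max_a u(a,1),\qquad \theta=\max_a u(a,K-1),\qquad \bar u=\max_a u(a,K).
\]
A \term{pattern} is a nonempty set of cells with distinct rival prices. Its \term{mean} is the average of $u$ over these cells.

\begin{ass}[Price Competition]\label{ass:game}
The payoffs have the following properties.
\begin{enumerate}
\item (substitutes) $u(a,b)$ is nondecreasing in $b$, and $u(a,K)>u(a,1)$.
\item (conflict) If $u(a,b)\ge 2\theta-\bar u$, then $u(b,a)<v$.
\item (genericity) The numbers $u(a,K)$ are distinct. Two patterns with the same mean earn positive profit at the same set of own prices.
\end{enumerate}
\end{ass}

By (i), a firm can guarantee itself $v$. On a fine grid $2\theta-\bar u$ is close to $\bar u$, so (ii) says that a firm earns nearly its largest possible profit only when its rival earns less than $v$. In particular $v>0$. Condition (iii) holds for all payoff matrices outside finitely many hyperplanes.

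\begin{example}[Homogeneous Goods]\label{eg:hom}
Let $0<\pi_1<\dots<\pi_K=1$ be the industry profits at the $K$ prices, where $K$ is the monopoly price. Let $u(a,b)$ equal $\pi_a$ if $a<b$, $\pi_a/2$ if $a=b$, and $0$ if $a>b$. Call the grid \term{fine} if $\pi_2\le0.05$ and $\pi_{K-2}\ge0.95$. Then (i) is clear, and (ii) holds because $2\theta-\bar u\ge0.9$. Condition (iii) holds for all $(\pi_k)$ outside finitely many hyperplanes.
\end{example}

\begin{example}[Differentiated Goods]\label{eg:diff}
Let $\pi:[\underline p,\bar p]^2\to[0,1]$ be continuous and strictly increasing in the rival's price. Suppose that $\underline p$ is a best response to itself, with profit $\pi^N$, and that $\pi^M:=\pi(\bar p,\bar p)>\pi^N$. Suppose also that $\pi(\bar p,p)<\pi^N$ for every best response $p$ to $\bar p$. The baseline logit model of Calvano et al.\ (2020), restricted to prices between the Nash and monopoly levels, is a case in point: these three profits are about $0.22$, $0.34$ and $0.20$.

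An \term{$h$-approximation} is a game on a grid $\underline p=p_1<\dots<p_K=\bar p$ of mesh at most $h$ that satisfies (i), (iii) and $|u(a,b)-\pi(p_a,p_b)|\le h$. For small $h$ it satisfies (ii), because the cells in question approach the maximizers of $\pi$ and $v$ approaches $\pi^N$.
\end{example}

\paragraph{Updating rule.}
Let $\delta$ be the discount factor and write $n=1/(1-\delta)$. The \term{memory} $m$ is the cell played in the previous period. Firm $i$ has a table of \term{entries} $Q_i(m,a)\in[0,n]$, with arbitrary initial values. Write $V_i(m)=\max_aQ_i(m,a)$. Its \term{strategy} $\sigma_i(m)$ is the lowest maximizing price. In each period each firm independently \term{explores} with probability $\eps$, drawing a price uniformly. Otherwise it charges $\sigma_i(m)$. If the cell $(a,b)$ is played at memory $m$, an \term{update} changes one entry:
\begin{equation}\label{eq:update}
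Q_i(m,a)\leftarrow(1-\alpha)Q_i(m,a)+\alpha\bigl[u(a,b)+\delta V_i(a,b)\bigr].
\end{equation}
The bracket is the \term{target}. The update and its target are \term{true} if $b$ is the price $\sigma_j(m)$ prescribed by the strategy of the rival $j$.

\paragraph{Pauses.}
Each firm is in one of $K^3+2$ modes. In the \term{normal} mode it always applies \eqref{eq:update}. In the \term{frozen} mode it never does. For each entry there is a \term{test} mode, in which it applies \eqref{eq:update} only when that entry is the one played. At the start of a period, the firm redraws its mode uniformly with probability $\eps^L$ if the mode is normal, and with probability $\eps^4$ otherwise. These draws are independent of everything else, and $L>4$ is arbitrary. The long-run share of periods outside the normal mode is $O(\eps^{L-4})$. The \term{state} consists of the two tables, the memory and the two modes.

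\section{Learning Dynamics and Long-Run Behavior}

This section first shows that certain equilibria last a long time. It then describes the long run from an arbitrary state. A property of period $t$ holds \term{almost always} if
\[
\lim_{\eps\to0}\ \sup_{x}\ \limsup_{T\to\infty}\frac1T\sum_{t<T}\Pr\nolimits_x(\text{it fails at }t)=0,
\]
where $x$ ranges over initial states. Its probability under any stationary distribution then tends to one. A statement holds \term{for patient, slow learners} if there is $\delta_0<1$ such that, for each $\delta>\delta_0$ and each $L>4$, it holds for all sufficiently small $\alpha$.

\subsection{Robust Equilibria}

Suppose both firms use a strategy $\sigma^*$. Let $V^*(m)$ be a firm's discounted profit from memory $m$. Put $Y(a,b)=u(a,b)+\delta V^*(a,b)$ and $Q^*(m,a)=Y(a,\sigma^*_j(m))$.

\begin{definition}
The strategy $\sigma^*$ is a \term{robust equilibrium}, with constants $\Gamma,D>0$, if the following holds for all $\delta$ near one. At every memory the prescribed entry of $Q^*$ exceeds the others by at least $\Gamma$, and any two values of $Y$ differ by at most $D$. Its \term{core} is the set of states in which both tables are within $1/n$ of $Q^*$, entry by entry.
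\end{definition}

The main example is the \term{$\ell$-period price war}. After $(K,K)$ or $(\ell,\ell)$, charge $K$. After $(k,k)$ with $k<\ell$, charge $k+1$. After any other cell, charge $1$.

\begin{proposition}\label{prp:persist}
Let $\kappa<\Gamma/D$. For patient, slow learners who start in the core, both strategies remain $\sigma^*$ and both tables remain within $\Gamma$ of $Q^*$ for $\lceil\eps^{-\kappa/\alpha}\rceil$ periods, with probability tending to one as $\eps\to0$, uniformly over the core.
\end{proposition}

\subsection{Long-Run Outcomes}

\begin{definition}
A strategy \term{offers} $w$ if, from every memory, the highest long-run average profit that the other firm can earn against it is $w$.
\end{definition}

A grim trigger strategy that supports high prices makes no offer in this sense, because the attainable profit depends on the memory.

\begin{theorem}\label{thm:eq}
Suppose Assumption~\ref{ass:game} holds and a robust equilibrium exists. Let $\eta>0$. For patient, slow learners there is a number $\tau$, independent of $\eps$, such that almost always there is a pair $(w_1,w_2)$ with the following properties.
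\begin{enumerate}
\item Throughout the next $\tau$ periods, the strategy of firm $i$'s rival offers $w_i$, for $i=1,2$.
\item The average profit of firm $i$ over these periods is at least $w_i-\eta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:quarter}
In Example~\ref{eg:hom} with a fine grid and generic profits, the conclusion of Theorem~\ref{thm:eq} holds with
\[
w_1+w_2>\tfrac14 .
\]
Moreover, $w_i>1/8$ unless $w_j\ge0.475$. In particular, for patient, slow learners and small $\eps$, expected long-run industry profit exceeds one quarter of monopoly profit from every initial state.
\end{theorem}

These profits do not come from a failure to optimize. By Theorem~\ref{thm:eq}, a firm that knew its rival's current strategy could raise its average profit by at most $\eta$. Undercutting a high price raises current profit, so what makes it unattractive is the rival's reaction.

\paragraph{Proof Sketch.}
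Fix a robust equilibrium. Once reached, it lasts about $\eps^{-\Gamma/(\alpha D)}$ periods or more. States from which it can be reached much faster than that must therefore be rare. The next section shows that these include the states in which an offer is about to change, those in which a firm is becoming too pessimistic about its offer, and, in Example~\ref{eg:hom}, those in which both offers are low. What remains is described by the two theorems. All proofs are in the appendices.

\section{The Resistance of a State}

\subsection{Construction of the Resistance}

A \term{run} is a sequence of at most $\alpha^{-2}$ updates of one entry of one firm, with all other entries of both firms held fixed. Each update in it is either true or \term{forced}, meaning that it uses a rival price of our choice. A \term{plan} is a finite sequence of runs. If it has $r$ runs and $f$ forced updates, its \term{cost} is $\alpha(f+2Lr)$. The \term{resistance} $R(x)$ is the least cost of a plan that takes the tables of $x$ to the core.

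\begin{lemma}\label{lem:plan}
From any state, a given plan of cost at most $\kappa$ is carried out within $C\eps^{-3}$ periods with probability at least $c\,\eps^{\kappa/\alpha}$, for small $\eps$. The constants $c,C>0$ do not depend on $\eps$, the state or the plan.
\end{lemma}

From now on, constants in $O(\cdot)$ depend only on the game and the robust equilibrium. It is understood that $n$ is large and that $\alpha$ is small given $n$ and $L$. A plan is \term{cheap} if its cost is $O(n^{-1/8})$, and a state is \term{fragile} if a cheap plan takes it to the core.

For a pattern mean $w>0$, consider the own prices at which patterns of mean $w$ earn positive profit. Let $a(w)$ be the one with the largest $u(\cdot,K)$. By Assumption~\ref{ass:game}(iii), every pattern of mean $w$ uses $a(w)$.

\begin{lemma}\label{lem:fragile}
Suppose $\sigma_j$ offers $w$. The state is fragile if either
\begin{enumerate}
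\item some single update of $Q_j$ yields a strategy that does not offer $w$; or
\item $V_i(a(w),b)\le wn-\sqrt n$ for some $b$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:calibrate}
From every state, a cheap plan leads to a \term{calibrated} state: one in which each firm $i$ is offered some $w_i$ and all its entries equal $w_in+O(1)$.
\end{lemma}

\subsection{Interpretation of the Resistance}

True updates are almost free, so resistance essentially counts misleading observations. One such observation moves an entry by $\alpha$ times the distance to its target. When attainable profit changes, true updates can separate some Q-values from the rest by an amount of order $n$. Observations that lead to those cells are then unusually powerful, and far fewer than $1/\alpha$ of them reverse a preference. In a robust equilibrium all targets are within $D$ of each other, and no such shortcut exists.

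Given $\kappa$, call period $t$ \term{good} if three conditions hold. The strategies offer the same pair $(w_1,w_2)$ at $t$ and $t+1$. At $t$, $V_i(m)\ge w_in-\sqrt n-1$ for all $i$ and $m$. Finally, either both strategies are $\sigma^*$ or the resistance is at least $\kappa$.

\begin{proposition}\label{prp:good}
Let $0<\kappa<\Gamma/D$. For patient, slow learners, periods are almost always good.
\end{proposition}

\subsection{Why Low Profits Are Vulnerable}

A firm that is offered little can lose little in one period by posting a high price. The next lemma turns this into a bound on resistance.

\begin{lemma}\label{lem:rent}
Suppose the firms are offered $(w_1,w_2)$. There is a price $b^\circ$ with $\max_a u(a,b^\circ)\le w_1$ such that, for any price $a$,
\[
R\le\log\frac{u(a,K)-z}{u(a,K)+z-2w_1}+O(n^{-1/8})
\]
whenever the denominator is positive and either
\begin{enumerate}
\item $z=0$ and $u(b,a)>2w_2$ for some $b$; or
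\item $z=u(a,1)$ and $u(b^\circ,a)>w_2$.
\end{enumerate}
\end{lemma}

In Example~\ref{eg:hom}, part (i) gives roughly $R\le\log\frac1{1-2w_1}$, while the two-period price war has $\Gamma/D$ close to $1/3$. Theorem~\ref{thm:quarter} comes from comparing these numbers.

\section{Application}

\subsection{Differentiated Goods}

Part (ii) of Lemma~\ref{lem:rent} covers smooth demand. There, a small price increase from the Nash level costs a firm almost nothing and benefits its rival.

\begin{theorem}\label{thm:diff}
In Example~\ref{eg:diff} there are $c,h_0>0$, depending only on $\pi$, such that in every $h$-approximation with $h\le h_0$ the conclusion of Theorem~\ref{thm:eq} holds with $w_1+w_2\ge2\pi^N+c$.
\end{theorem}

\subsection{Memoryless Algorithms}

Removing memory, and keeping the pauses, restores the conclusion of Xu and Zhao (2026).

\begin{proposition}\label{prp:memoryless}
In Example~\ref{eg:hom}, suppose $\pi_{k-1}>\pi_k/2$ for all $k>1$ and that entries do not depend on the memory. Patient, slow learners almost always charge price $1$.
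\end{proposition}

\subsection{Learning without Pauses}

Now keep memory and remove the pauses. Let $Q^N$ be the optimal table against a rival who always charges $1$. It is the counterpart of the unique stochastically stable state of Xu and Zhao (2026).

\begin{proposition}\label{prp:nopause}
In Example~\ref{eg:hom} with a fine grid, suppose both firms are always in the normal mode. For patient, slow learners, almost always at least one table is farther than $1/n$ from $Q^N$.
\end{proposition}

Whether Theorems~\ref{thm:eq}--\ref{thm:diff} hold without pauses remains open. Pauses are used only in Lemma~\ref{lem:plan}, where they allow one entry to be learned while the others stand still.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Abada, I. and X. Lambin (2023). Artificial intelligence: Can seemingly collusive outcomes be avoided? \emph{Management Science} 69.
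\item Abreu, D. (1986). Extremal equilibria of oligopolistic supergames. \emph{Journal of Economic Theory} 39.
\item Arslan, G. and S. Y\"uksel (2017). Decentralized Q-learning for stochastic teams and games. \emph{IEEE Transactions on Automatic Control} 62.
\item Askenazi-Golan, G., D. Mergoni Cecchelli, E. Plumb and C. Possnig (2024). The bounds of algorithmic collusion: Q-learning, gradient learning, and the folk theorem. arXiv:2411.12725.
\item Barlo, M., G. Carmona and H. Sabourian (2009). Repeated games with one-memory. \emph{Journal of Economic Theory} 144.
\item Bertrand, Q., J. Duque, E. Calvano and G. Gidel (2025). Self-play Q-learners can provably collude in the iterated prisoner's dilemma. arXiv:2312.08484.
\item Calvano, E., G. Calzolari, V. Denicol\`o and S. Pastorello (2020). Artificial intelligence, algorithmic pricing, and collusion. \emph{American Economic Review} 110.
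\item Chica, C., Y. Guo and G. Lerman (2025). Learning to charge more: How Q-learning firms lock in supracompetitive prices. arXiv:2505.22909.
\item de Moraes, K. L. and R. De-Losso (2026). Algorithmic collusion without deterrence: Auditing the punishment mechanism in Q-learning pricing agents. arXiv:2610.21867.
\item Dolgopolov, A. (2024). Reinforcement learning in a prisoner's dilemma. \emph{Games and Economic Behavior} 144.
\item Ellison, G. (2000). Basins of attraction, long-run stochastic stability, and the speed of step-by-step evolution. \emph{Review of Economic Studies} 67.
\item Jindani, S. (2022). Learning efficient equilibria in repeated games. \emph{Journal of Economic Theory} 205.
\item Liu, H., Z. Xu and W. Zhao (2026). Memory-based algorithmic collusion. arXiv:2612.18408.
\item Meylahn, J. M. and M. Sch\"afer (2026). Equilibrium stability as a driver of cooperation among Q-learners. arXiv:2607.13607.
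\item Tsitsiklis, J. N. (1994). Asynchronous stochastic approximation and Q-learning. \emph{Machine Learning} 16.
\item Wang, H. and M. Wu (2026). How learning selects equilibria and when it leads to collusion. arXiv:2610.36306.
\item Xu, Z. and W. Zhao (2026). Memoryless algorithmic collusion: Sure to fail, slow to fall. arXiv:2409.01147 (first version 2024).
\end{list}}

\appendix

\section{Proofs of the Results on Resistance}

Here $o(1)$ denotes a quantity that vanishes as $\alpha\to0$ with $n$ and $L$ fixed. One update moves an entry by at most $\alpha n=o(1)$. Any number of true runs that is bounded in terms of $n$ costs $o(1)$.

\subsection{Preliminaries}

\paragraph{The graph of a strategy.}
Fix $\sigma_j$. Let $G(\sigma_j)$ have the prices of firm $j$ as nodes. Each cell $(a,b)$ of firm $i$ is an edge from $b$ to $\sigma_j(a,b)$, with profit $u(a,b)$. The paths of play available to firm $i$ from memory $m$ are the walks from the node $\sigma_j(m)$. A \emph{cycle} means a simple cycle, so its edges form a pattern. The \emph{gain} of a node is the largest mean of a cycle reachable from it. Thus $\sigma_j$ offers $w$ if and only if every node has gain $w$. All gains are at least $v$. Let $\gamma>0$ be the smallest difference between distinct pattern means.

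A finite walk splits into cycles and fewer than $K$ further edges. If these cycles have mean at most $g\ge0$, the sum of $u-g$ along the walk is at most $K$. If a walk takes a shortest path to a cycle of mean $g$ and then repeats it, all partial sums of $u-g$ are at least $-2K$. Summation by parts gives the same bounds for discounted partial sums. Hence firm $i$'s optimal discounted profit from $m$ is $gn+O(1)$, where $g$ is the gain of $\sigma_j(m)$. In particular a robust equilibrium offers some $w^*$, its optimal table is $Q^*=w^*n+O(1)$, and states in its core are calibrated.

The plans below are built from four operations on the table of firm $i$.

\paragraph{Raising.}
Fix a set of entries and a cap $c\le\infty$. While one of them is more than $n^{-2}$ below both $c$ and its true target, apply true updates to it until it has risen by $n^{-2}/2$. Its target does not fall meanwhile, so the run has at most $1/\alpha+1$ updates. There are at most $2K^3n^3$ runs, and no entry is pushed above $c$. At the end, every entry in the set is at least $\min\{c,\text{true target}\}-n^{-2}$. Iterate this inequality along a walk to a best cycle. If all entries were raised and $\sigma_j$ offers $w$, then all are at least $\min\{c,wn\}-O(1)$. The cap is infinite unless stated.

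\paragraph{Lowering.}
In the same way, true runs lower the entries for a set $A'$ of own prices until none exceeds its true target by more than $n^{-2}$. Suppose that the other entries are at most $c$, that $c\ge gn$, and that all cycles with own prices in $A'$ have mean at most $g$. Iterating along the firm's greedy choices shows that all entries end at most $c+O(1)$.

\paragraph{Resetting.}
Raise all entries and then lower all entries. Let $\hat Q$ be the optimal table against $\sigma_j$. The Bellman operator is a monotone $\delta$-contraction, so raising gives $Q_i\ge\hat Q-1/n$. True updates preserve this bound, and lowering gives $Q_i\le\hat Q+1/n$. The resulting strategy loses at most $2$ in discounted profit. Hence, if $\sigma_j$ offers $w$, every periodic path of the two strategies gives firm $i$ mean $w$, and so splits into cycles of mean $w$.

If one firm's strategy is $\sigma^*$, resetting its rival and then the firm itself reaches the core. To prove fragility it is therefore enough to give \emph{one} firm the strategy $\sigma^*$ cheaply.

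\paragraph{Dragging.}
Suppose $V_i(a,b)\ge y+H+1$ with $H>0$. While $Q_i(m,a)<y$, a forced update with rival price $b$ raises it by at least $\alpha H$. So the cell $(a,b)$ can drag this entry up from $y-d$ to $y+o(1)$ at cost at most $d/H+o(1)$. Likewise, a cell with $V_i(a,b)\le y-H-1$ can drag it down from $y+d$ to $y-o(1)$.

\subsection{Five Claims}

\begin{claim}\label{cl:install}
Let $\mathcal C$ be a nonempty set of nodes that no edge of $G(\sigma_j)$ leaves, and let its cycles have mean at most $g$. Put $S=A\times\mathcal C$. Suppose that either
\begin{enumerate}
\item all entries of firm $i$ at memories in $S$ are at least $gn+K+2$; or
\item they are at least $gn-O(1)$, and some cell has $V_i\ge(g+\gamma)n-O(1)$.
\end{enumerate}
Then a cheap plan gives firm $i$ any desired strategy on $S$. It leaves the entries on $S$ at most $gn+K+2$ and changes no others.
\end{claim}

\begin{proof}
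(i) For $m\in S$, let $\varphi(m)\in[0,K]$ be the largest sum of $u-g$ over finite walks from $\sigma_j(m)$, including the empty walk. For any $a$, the cell $m'=(a,\sigma_j(m))$ lies in $S$, and $u(m')-g+\varphi(m')\le\varphi(m)$. Define the ceiling $c_s(m)=gn+\varphi(m)+s$. If no entry on $S$ exceeds its ceiling, every true target at $m$ is at most
\[
u(m')+\delta c_s(m')\le c_s(m)-s/n .
\]
Start from some $s\ge n$ and decrease $s$ to $2$ in steps of $1/(2n)$. At each step, apply true updates to each entry that exceeds the new ceiling until it no longer does. By the display, each run has at most $1/\alpha+1$ updates. Every entry began at or above $c_2(m)$ and is updated only while above the current ceiling. So all entries at $m$ end within $o(1)$ of $c_2(m)$. Now take one more step, for the undesired entries only. The desired entries become the unique maximizers.

(ii) Let $a_0$ be the own price of the given cell. Use that cell to drag $Q_i(m,a_0)$ up to at least $gn+\sqrt n$ for all $m\in S$. Then use the cells $(a,b)$, for one $b\in\mathcal C$, to drag all other entries on $S$ up to at least $gn+K+2$. This costs $O(n^{-1/2})$, and (i) applies.
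\end{proof}

\begin{claim}\label{cl:down}
If $w$ is a pattern mean, all entries of $Q_i$ are $wn+O(1)$, and some node of $G(\sigma_j)$ has gain below $w$, then the state is fragile.
\end{claim}

\begin{proof}
Let $\mathcal C$ be the set of nodes of least gain. No edge leaves it. Claim~\ref{cl:install}(i) with $g=w-\gamma$ installs $\sigma^*$ on $S$. For every own price, $S$ now contains a cell with $V_i\le(w-\gamma)n+O(1)$. At each memory outside $S$, use these cells to drag the other entries below the one prescribed by $\sigma^*$. This costs $O(1/n)$.
\end{proof}

\begin{claim}\label{cl:up}
Suppose all entries of $Q_1$ are $\beta+O(1)$, and $G(\sigma_2)$ has a cycle $Z$ of mean $g$ with $gn\ge\beta+n^{1/4}$. Let $m'=(a',b')$ be a cell of firm 1 outside $Z$, and put $y=u(b',a')$. Then either the state is fragile, or a cheap plan makes $\sigma_1$ offer some $w\ge y$.
\end{claim}

\begin{proof}
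Write the cells of $Z$ in order as $z_r=(a_r,b_r)$, with $r$ read cyclically. Proceed as follows.
\begin{enumerate}[label=\arabic*.]
\item Raise the entries $Q_1(z_r,a_{r+1})$. They reach at least $gn-O(1)$, so $\sigma_1(z_r)=a_{r+1}$.
\item For each $m\notin Z\cup\{m'\}$, use $z_1$ to drag $Q_1(m,a_1)$ up to $\beta+n^{1/8}$.
\item Use a cell other than $m'$ with own price $a'$ to drag $Q_1(m',a')$ up by $O(1)$, until $\sigma_1(m')=a'$.
\item Raise firm 2's entry for $b'$ at memory $m'$. A true update of this entry earns $y$ and returns to $m'$, so the entry reaches at least $yn-1/n$.
\item Use $z_1$ to drag $Q_1(m',a_1)$ up to $\beta+n^{1/8}$.
\end{enumerate}
Each step is cheap. Firm 1 now charges $a_{r+1}$ at $z_r$ and $a_1$ elsewhere. In $G(\sigma_1)$ the nodes $a_r$ are strongly connected, and every edge ends at one of them. So every node reaches every cycle, and $\sigma_1$ offers some $w$.

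If $w<y$, then $V_2(m')\ge(w+\gamma)n-1$. Raise all entries of firm 2, so that they are at least $wn-O(1)$. Claim~\ref{cl:install}(ii) with $\mathcal C=A$ gives firm 2 the strategy $\sigma^*$.
\end{proof}

\begin{claim}\label{cl:generous}
If a strategy offers $w\ge\theta$, the state is fragile.
\end{claim}

\begin{proof}
In a pattern, at most one cell pays more than $\theta$, and that cell pays at most $\bar u$. So in a pattern of mean at least $\theta$, every cell pays at least $2\theta-\bar u$. By Assumption~\ref{ass:game}(ii),
\begin{equation}\label{eq:conflict}
\text{every cell of a pattern of mean at least $\theta$ pays the rival at most }v-\gamma.
\end{equation}

Say that $\sigma_1$ offers $w$. Reset firm 2 and then firm 1. Firm 1's entries for a price that guarantees $v$ are now at least $vn-1$. Every update preserves this bound, so $V_1\ge vn-1$ from here on.

As long as $\sigma_1$ offers $w$, repeat the following round. Reset firm 2 and take a periodic path $m_1,\dots,m_k$ of the two strategies. By \eqref{eq:conflict}, with profits evaluated for firm 1,
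\[
\sum_r\bigl[V_1(m_r)-u(m_{r+1})-\delta V_1(m_{r+1})\bigr]=\sum_r\bigl[V_1(m_r)/n-u(m_r)\bigr]\ge k(\gamma-1/n).
\]
So some entry of firm 1 exceeds its true target by at least $\gamma/2$. Lower it by $\gamma/4$ with one true run. This ends the round.

Entries are nonnegative, so there are $O(n)$ rounds. When they stop, $Q_2=wn+O(1)$ and $\sigma_1$ does not offer $w$. If some gain is below $w$, Claim~\ref{cl:down} applies. This must be so when $w=\bar u$, which proves the claim for that value and for either firm.

Otherwise $G(\sigma_1)$ has a cycle of mean at least $w+\gamma$. By \eqref{eq:conflict}, it avoids any cell at which firm 1 earns $\bar u$. Apply Claim~\ref{cl:up} to such a cell, with the firms exchanged and $\beta=wn$. Either the state is fragile, or $\sigma_2$ can cheaply be made to offer $\bar u$. The latter case was just settled.
\end{proof}

\begin{claim}\label{cl:change}
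The state is fragile if either
\begin{enumerate}
\item $Q_i=\beta+O(1)$ and $G(\sigma_j)$ has a cycle of mean $g$ with $gn\ge\beta+n^{1/4}$; or
\item $Q_i=wn+O(1)$ for a pattern mean $w$, and $\sigma_j$ does not offer $w$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) Choose $b'$ with $u(b',K-1)=\theta$. The cells $(K-1,b')$ and $(K,b')$ both pay firm $j$ at least $\theta$. They have the same rival price, so the cycle misses one of them. Apply Claim~\ref{cl:up} to that cell, and then Claim~\ref{cl:generous}.

(ii) If some gain is below $w$, use Claim~\ref{cl:down}. Otherwise some cycle has mean at least $w+\gamma$, and (i) applies.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:fragile}}

(i) Reset firm $i$, which leaves $Q_j$ unchanged. Carry out the given update of $Q_j$ as one forced update. Claim~\ref{cl:change}(ii) applies.

(ii) Put $a^*=a(w)$ and $\beta=wn-n^{1/4}$. Lower all entries of firm $i$, so that they are at most $wn+O(1)$. The cell $(a^*,b)$ still has $V_i\le wn-\sqrt n$. Use it to drag down to $\beta$ every entry for $a^*$ that exceeds $\beta$. This costs $O(n^{-1/4})$.

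Cycles that avoid the own price $a^*$ have mean at most $w-\gamma$, and $\beta\ge(w-\gamma)n$. Lowering the entries for all other prices therefore makes every entry at most $\beta+O(1)$. Raising all entries with cap $\beta$ then gives $Q_i=\beta+O(1)$. There is a cycle of mean $w$, so Claim~\ref{cl:change}(i) applies.\qed

\subsection{Proof of Lemma~\ref{lem:calibrate}}

States in the core are calibrated, so it suffices to reach a state that is calibrated or fragile.

Suppose that $\sigma_2$ makes no offer and that firm 1 has just been reset. Let $\mathcal C$ be the set of nodes of least gain $g$, and let $S=A\times\mathcal C$. The entries on $S$ are $gn+O(1)$, and some cell has $V_1\ge(g+\gamma)n-O(1)$. By Claim~\ref{cl:install}(ii),
\begin{equation}\label{eq:free}
\text{firm 1 can cheaply be given any strategy on }S.
\end{equation}

\emph{Step 1: one offer.} If $\sigma_2$ makes no offer, reset firm 1 and use \eqref{eq:free} to make it charge $a+1$ (modulo $K$) after each $(a,b)\in S$. Then $G(\sigma_1)$ is strongly connected, so $\sigma_1$ makes an offer. After relabeling the firms if necessary, we may assume that $\sigma_1$ offers some $w_2$.

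\emph{Step 2: two offers.} Reset firm 2 and then firm 1. If $\sigma_1$ no longer offers $w_2$, Claim~\ref{cl:change}(ii) applies. If it does, and $\sigma_2$ makes an offer, the state is calibrated.

In the remaining case \eqref{eq:free} holds. Play between $\sigma_2$ and firm 1's strategy before its reset, started in $S$, stays in $S$. It reaches a periodic path that splits into cycles of mean $w_2$ for firm 2. Hence $b^*:=a(w_2)$ belongs to $\mathcal C$.

If $u(b^*,K)>w_2$, make firm 1 charge $K$ on $S$. Then $G(\sigma_1)$ has a loop with profit above $w_2$.

If $u(b^*,K)\le w_2$, make firm 1 charge $1$ on $S$. By the definition of $a(w_2)$, each cell of a pattern of mean $w_2$ pays at most $u(b^*,K)$, and strictly less unless its own price is $b^*$. So all its cells have own price $b^*$ and pay exactly $u(b^*,K)$. But all edges of $G(\sigma_1)$ with own price $b^*$ now end at node $1$. The only cycle among them is the loop with profit $u(b^*,1)<u(b^*,K)$. So no cycle has mean $w_2$.

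In both cases $\sigma_1$ does not offer $w_2$, and Claim~\ref{cl:change}(ii) applies.\qed

\subsection{Proof of Lemma~\ref{lem:rent}}

By Lemma~\ref{lem:fragile}(i), it is enough to find a plan of the stated cost after which $\sigma_1$ does not offer $w_2$. Reset firm 1. We may assume that $\sigma_1$ still offers $w_2$.

In this proof, inequalities between Q-values hold up to $O(1/n)$. Since $V_1=w_1n+O(1)$, the target at a cell $(a,b)$ is $u(a,b)+V_1(a,b)-w_1$. Let $\underline V$ be the minimum of $V_1$, and let $b^\circ$ be firm 2's price at a minimizing memory. The Bellman equation there gives
\[
V_1(a',b^\circ)\le\underline V+w_1-u(a',b^\circ)\qquad\text{for every }a'.
\]
In particular $u(a',b^\circ)\le w_1$, and this holds exactly because both sides are pattern means.

Fix $a'$. The entry for price $a$ at memory $(a',b^\circ)$ is at least $\underline V+u(a,1)-w_1$. A forced update with rival price $K$ has target at least $\underline V+u(a,K)-w_1$. After $k$ such updates the entry is at least
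\[
\underline V+u(a,K)-w_1-e^{-\alpha k}\bigl(u(a,K)-u(a,1)\bigr).
\]
Hence, if $z\le\min\{u(a,1),u(a',b^\circ)\}$, we obtain $\sigma_1(a',b^\circ)=a$ at the stated cost. The strategy is unchanged at all other memories.

In case (i), take $a'=\sigma_1(a,b)$. Then $a'\ne a$, since otherwise firm 2 would already have a loop with profit $u(b,a)>w_2$. After the change, firm 2 can alternate between $b$ and $b^\circ$ while firm 1 alternates between $a$ and $a'$. This gives firm 2 a mean of at least $u(b,a)/2>w_2$.

In case (ii), take $a'=a$. Firm 2 then has a loop with profit $u(b^\circ,a)>w_2$.\qed

\section{Proofs of the Long-Run Results}

In this appendix the constants $c$ and $C$ may depend on all parameters except $\eps$ and the initial state.

\subsection{Proof of Lemma~\ref{lem:plan}}

At the start of a run, the updating firm draws the required test mode and its rival draws the frozen mode with probability at least $c\eps^{2L}$. These modes last for $C\eps^{-3}$ periods with probability tending to one. In any two consecutive periods, with probability at least $(\eps/K)^3$, the first produces the memory of the tested entry and the firm charges its price in the second. So the next update occurs within $C\eps^{-3}$ periods with probability at least $c$.

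Given the state, the two prices in a period are independent. So at this update the rival follows its strategy with probability at least $1-\eps$, and charges any given price with probability at least $\eps/K$. The plan has at most $\kappa\alpha^{-3}$ updates. Multiplying the bounds gives $c\,\eps^{f+2Lr}\ge c\,\eps^{\kappa/\alpha}$.\qed

\subsection{Proof of Proposition~\ref{prp:persist}}

Consider a window of $\lceil\eps^{-8}\rceil$ periods that starts in the core, and fix a firm. Call an update \emph{noisy} if the rival explores in that period. Which entry the firm updates, if any, is independent of whether the rival explores in the same period. The noise indicators can therefore be generated by independent sequences of $\eps$-coins, one sequence per entry. Call a noisy update \emph{crowded} if at least $8$ of the preceding $\lceil1/\alpha\rceil$ updates of the same entry in the window are noisy.

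\emph{Step 1: for fixed $N$, the probability of at least $N$ crowded updates is at most $C\eps^N$.} Choose $N$ crowded positions in the coin sequences, and $8$ noisy predecessors that witness each. Split the resulting set into clusters by linking positions of the same sequence that are at most $\lceil1/\alpha\rceil$ apart. Every cluster contains a chosen crowded position, and the witnesses of its earliest one are not among the chosen $N$. A set with $k$ clusters thus has at least $N+8k$ elements, and at most $9N$. There are at most $C\eps^{-8k}$ such sets. A union bound gives the claim.

\emph{Step 2: the strategies do not change.} Put $e=Q_i-Q^*$. While both strategies are $\sigma^*$, an update at the cell $m'$ changes one coordinate by
\[
e\leftarrow(1-\alpha)e+\alpha\delta\,(V_i-V^*)(m')+\alpha\xi .
\]
Here $|\xi|\le D$, and $\xi=0$ unless the update is noisy. Define a table $f$ that starts at zero, and whose updated coordinate becomes $(1-\alpha)f+\alpha\xi$ if the update is not crowded and $(1-\alpha)f$ if it is. Any $\lceil1/\alpha\rceil$ consecutive updates of an entry include at most $8$ that are noisy but not crowded. Hence $|f|\le\psi:=16\alpha D$.

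Put $d=e-f$, $U=\max\{n\psi,\max d\}$ and $U'=\max\{n\psi,-\min d\}$. Since $(V_i-V^*)(m')\le U+\psi$, the updated coordinate of $d$ is at most
\begin{equation}\label{eq:contract}
U-\frac\alpha n\,(U-n\psi)+\alpha\,\xi\,\mathbf 1\{\text{crowded}\}.
\end{equation}
The mirror bound holds for $-d$ and $U'$. So $U+U'$ rises only at crowded updates, and then by at most $\alpha D$. Initially $U+U'\le2/n$. Take $N=\lceil(\Gamma-3/n)/(\alpha D)\rceil$. If each firm has fewer than $N$ crowded updates, then $U+U'+2\psi<\Gamma$ throughout the window. So $|e|<\Gamma$ and $\max e-\min e<\Gamma$, and both strategies remain $\sigma^*$.

\emph{Step 3: the state returns to the core.} From any state, a given entry is updated within two periods with probability at least $c\eps^7$. Divide the window into a fixed large number of equal intervals. Except with probability at most $Ce^{-c/\eps}$, every entry of both firms is updated in every interval. By \eqref{eq:contract}, an interval without crowded updates multiplies $U-n\psi$ and $U'-n\psi$ by at most $1-\alpha/n$. Fewer than $2N$ intervals contain a crowded update. With enough intervals, there is therefore a date at which $U,U'\le2n\psi$ for both firms. The state is then in the core.

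Restart the argument at each such return. The probability of a failure within $T$ periods is at most $CT\eps^N$. For $T=\lceil\eps^{-\kappa/\alpha}\rceil$ and large $n$, this tends to zero. The proof also applies when there are no pauses.\qed

\subsection{Proof of Proposition~\ref{prp:good}}

Choose $\kappa'\in(\kappa,\Gamma/D)$ and put $T=\lceil\eps^{-\kappa'/\alpha}\rceil$. Let $\rho=O(n^{-1/8})$ bound the costs in Lemmas~\ref{lem:fragile} and~\ref{lem:calibrate}. Take $n$ so large that $\rho<\min\{\kappa,\kappa'-\kappa\}$. By the Markov property, it suffices to show that the expected share of bad periods among the first $T$ tends to zero, uniformly in the initial state.

By Proposition~\ref{prp:persist}, with probability tending to one, all of these periods from the first visit to the core onward are good. Call an earlier period \emph{weak} if $R<\kappa$. By Lemma~\ref{lem:plan}, each weak period is followed within $C\eps^{-3}$ periods by a visit to the core with probability at least $c\eps^{\kappa/\alpha}$. So the expected number of weak periods is at most $C\eps^{-3-\kappa/\alpha}$. By Lemmas~\ref{lem:plan} and~\ref{lem:calibrate}, the expected wait from any state to the next calibrated state is at most $C\eps^{-3-\rho/\alpha}$.

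Suppose that the state is calibrated at $s$ and that $R\ge\kappa$ in all periods from $s$ to $t$. By Lemma~\ref{lem:fragile}(i), the offers $(w_1,w_2)$ are constant from $s$ to $t+1$. By Lemma~\ref{lem:fragile}(ii), every update of an entry $Q_i(m,a(w_i))$ in this stretch has target at least
\[
\delta(w_in-\sqrt n)\ge w_in-\sqrt n-1 .
\]
These entries start above that bound, so they never fall below it. Hence $t$ is good.

Every bad period before the core is reached thus falls in a wait for a calibrated state that begins at date $0$ or at a weak period. The expected number of such periods is at most $C\eps^{-6-(\kappa+\rho)/\alpha}$. For small $\alpha$, this is a vanishing fraction of $T$.\qed

\subsection{Proof of Theorem~\ref{thm:eq}}

For any fixed $\tau$, almost always the next $\tau$ periods are all good, both firms are in the normal mode throughout, and neither explores. This gives (i).

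For (ii), fix firm $i$. Let $\Sigma_t$ be the sum of its entries, $u_t$ its profit, and $X_t$ the value of $V_i$ at the current memory in period $t$. One update changes $V_i$ by at most $\alpha n$, so \eqref{eq:update} gives
\[
u_t\ge\frac{\Sigma_{t+1}-\Sigma_t}{\alpha}+X_t-\delta X_{t+1}-\alpha n .
\]
Sum over the $\tau$ periods, and use $X_t\ge w_in-\sqrt n-1$. The average profit is at least
\[
w_i-\frac{\sqrt n+1}{n}-\alpha n-\frac{K^3n/\alpha+n}{\tau}.
\]
Take $n$ large, then $\alpha$ small, then $\tau$ large.\qed

\subsection{Proofs of Theorems~\ref{thm:quarter} and~\ref{thm:diff}}

For the $\ell$-period price war, $Y-n\,u(K,K)$ converges as $\delta\to1$ to the function $y$ with
\[
y(K,K)=0,\qquad y(k,k)=-\sum_{r=k}^{\ell}\bigl(u(K,K)-u(r,r)\bigr)\quad(k\le\ell),
\]
and $y(a,b)=u(a,b)-u(K,K)+y(1,1)$ at all other cells. The rival's prescribed price is always one of $1,\dots,\ell,K$, and the firm is prescribed to match it.

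\begin{proof}[Proof of Theorem~\ref{thm:quarter}]
Take $\ell=2$ and put $s=(\pi_1+\pi_2)/2<0.05$. Then $y(1,1)=s-1$ and $y(2,2)=(\pi_2-1)/2$. At the cells other than these and $(K,K)$, $y=u-3/2+s$. Against the prices $1$, $2$ and $K$, matching beats every other price by at least
\[
\tfrac12,\qquad 1-\tfrac32\pi_1,\qquad \tfrac32-s-\pi_{K-1},
\]
respectively. All three exceed $1/2-s$, and $y$ takes values in $[s-3/2,0]$. Since $(1/2-s)/(3/2-s)>9/29$, the price war is a robust equilibrium with $\Gamma/D>0.31$. It offers each firm $1/2$.

Take $\kappa=0.31$ in Proposition~\ref{prp:good}. Suppose $w_1\le1/8$ and $w_2<0.475$. Lemma~\ref{lem:rent}(i) with $a=K-1$ and $b=K-2$ gives
\[
R\le\log\frac{0.95}{0.70}+O(n^{-1/8})<0.306+O(n^{-1/8}).
\]
For large $n$ such a period is not good. The same holds with the firms exchanged. This proves both statements about $(w_1,w_2)$. There are finitely many pairs of pattern means, so $w_1+w_2$ exceeds $1/4$ by a fixed margin. The statement about profits follows by taking $\eta$ small.
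\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
Put $\Delta=\pi^M-\pi^N$ and $\ell=\lceil1/\Delta\rceil$. As $h\to0$, the prices $p_1,\dots,p_\ell$ tend to $\underline p$, and $y(k,k)\to-(\ell+1-k)\Delta$. In the limit, any other reply to $k\le\ell$ has $y\le-(\ell+1)\Delta$. Any reply to $K$ other than $K$ has $y\le1-\pi^M-\ell\Delta\le-\Delta$. All values of $y$ lie in $[-3,0]$. So for small $h$ the price war is robust with $\Gamma/D>\kappa:=\Delta/4$. Its offers tend to $\pi^M$.

Choose $p'>\underline p$ so close to $\underline p$ that the denominator below is positive and
\[
\log\frac{\pi(p',\bar p)-\pi(p',\underline p)}{\pi(p',\bar p)+\pi(p',\underline p)-2\pi^N}<\frac\kappa2 .
\]
Let $p_a$ be a grid price nearest to $p'$. Suppose $w_1+w_2<2\pi^N+c$. Since $w_i\ge v\ge\pi^N-h$, both offers are within $c+h$ of $\pi^N$.

Let $c,h\to0$. The function $q\mapsto\max_p\pi(p,q)$ is continuous and strictly increasing, so the price $p_{b^\circ}$ of Lemma~\ref{lem:rent} tends to $\underline p$. Hence $u(b^\circ,a)\to\pi(\underline p,p')>\pi^N$, uniformly over approximations. For small $c$ and $h$ and large $n$, Lemma~\ref{lem:rent}(ii) therefore gives $R<\kappa$. Such a period is not good.
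\end{proof}

\subsection{Proof of Proposition~\ref{prp:memoryless}}

The proofs of Lemma~\ref{lem:plan} and Proposition~\ref{prp:persist} apply with a single memory, with $\sigma^*=1$, $\Gamma=\pi_1/2$ and $D=1$. For large $n$, a reset against price $k$ makes the firm charge the static best response $\max\{k-1,1\}$. So $K+2$ alternating resets reach the core from any state, at cost $o(1)$. The expected time to reach the core is then a vanishing fraction of the time for which Proposition~\ref{prp:persist} keeps both strategies at price $1$.\qed

\subsection{Proof of Proposition~\ref{prp:nopause}}

Let $\sigma^*$ be the two-period price war, so $\Gamma/D>0.31$. We show that, from tables within $1/n$ of $Q^N$, the core is reached within $C\eps^{-8}$ periods with probability at least $c\eps^{0.2/\alpha}$. Counting such periods as we counted weak periods, and using Proposition~\ref{prp:persist}, then gives the result.

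\emph{Step 1: reaching the strategies.} Put $\beta=n\pi_1/2$. The entries of $Q^N$ are $\beta$ for price $1$ and $\beta-\pi_1/2$ otherwise. Let both firms charge $K$ until their entries for $K$ at $(K,K)$ are within $n^{-2}$ of $n/2$. These entries become maximal after $(-\log(1-\pi_1)+O(1/n))/\alpha$ periods and remain so. This takes at most $0.11/\alpha$ explorations.

Next let play alternate between $(2,2)$ and $(K,K)$ until the entries for $K$ at $(2,2)$ exceed $\beta+\sqrt n$. Then let it alternate between $(1,1)$ and $(2,2)$ until the entries for $2$ at $(1,1)$ exceed $\beta+1$. These two phases take $O(n^{-1/2}/\alpha)$ periods. The two tables receive identical updates, so they stay within $2/n$ of each other.

Both strategies are now $\sigma^*$, and $Q_i\le Q^*$. Each prescribed entry leads the others by at least $\pi_1/3$ and does not exceed its true target.

\emph{Step 2: reaching the core.} Let the process run for $\lceil\eps^{-8}\rceil$ periods, and put $k=\lceil\alpha^{-2}\rceil$. With probability tending to one, three things happen. No update is crowded. Every entry is updated in each of a fixed large number of equal intervals. For each $m\ne(K,K)$, nobody explores in the three periods that begin with any of the first $3k$ visits to $m$.

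Let $\tilde Q_i$ start from the same table and update the same entries as $Q_i$, but always against the price prescribed by $\sigma^*$. While the rival's strategy is $\sigma^*$, Step 2 in the proof of Proposition~\ref{prp:persist} applies to $e=Q_i-\tilde Q_i$, with $|\xi|\le n$. It gives $Q_i-\tilde Q_i=o(1)$.

We have $\tilde Q_i\le Q^*$ throughout, and the prescribed entries of $\tilde Q_i$ never fall. At $(K,K)$ the prescribed entry is within $n^{-2}$ of $Q^*$ from the start. At $m\ne(K,K)$, the other entries are untouched during the first $3k$ visits. Each of these visits updates the prescribed entries on the path from $m$ to $(K,K)$, of which there are at most three. After them, the prescribed entry at $m$ is within $2n^{-2}$ of $Q^*$. It therefore keeps a lead of at least $\min\{\pi_1/3,\Gamma/2\}$ at all times.

By induction both strategies remain $\sigma^*$. Each interval contracts $\tilde Q_i-Q^*$ by the factor $1-\alpha/n$, so the state enters the core.\qed

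\end{document}
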